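\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Har}{\operatorname{Har}}
\newcommand{\ovt}{\,\overline{\otimes}\,}

\begin{document}

\title{Double ergodicity and the MV-property without convex hulls}
\author{Claude}
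\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Peterson showed that every operator on the standard Hilbert space of a II$_1$ factor can be averaged to a scalar by unitaries acting on the left and on the right. We show that no averaging is needed: for every infinite dimensional factor, the weak closure of the orbit itself contains a scalar. Away from the trace vector, inner automorphisms already suffice. For a separable set of operators over a separable II$_1$ factor, the left and right unitaries can be taken from two hyperfinite subfactors. The first result extends to operators from a bimodule of finite index into an arbitrary bimodule. We also determine exactly when double ergodicity holds, and show that it always implies double ergodicity with coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure whose support generates a countable group $\Gamma$ as a semigroup. Kaimanovich \cite{Ka92} proved that a bounded function on $\Gamma$ which is both left and right $\mu$-harmonic is constant. This is the double ergodicity of the Poisson boundary. Applications to rigidity often require a stronger form, with coefficients in a unitary representation \cite{BM02, Ka03}.

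Das and Peterson \cite{DP22} developed Poisson boundaries for a tracial von Neumann algebra $(M,\tau)$. The role of $\mu$ is played by a normal regular hyperstate $\varphi$. This is given by elements $z_k \in M$ with $\sum_k z_k^*z_k = \sum_k z_kz_k^* = 1$, and it determines two commuting u.c.p.\ maps on $\BB(L^2(M))$,
\[
\PP_\varphi(T) = \sum_k (Jz_k^*J)T(Jz_kJ), \qquad \PP^{\rm o}_\varphi(T) = \sum_k z_kTz_k^*.
\]
They proved that the operators fixed by both maps lie in $\ZZ(M)$, provided $\varphi$ is strongly generating, i.e., the unital algebra generated by the $z_k$ is weakly dense in $M$ \cite[Theorem 3.1]{DP22}. Zhou \cite{Zh26} recently extended this to strongly generating hyperstates for arbitrary von Neumann algebras with separable predual.

Our first result replaces strong generation by a necessary and sufficient condition, and allows coefficients. Note that the two formulas above also make sense for operators from $L^2(M)$ into any $M$-$M$ bimodule.

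\begin{thma}[Theorem~\ref{thm:double} below]\label{A}
Let $\varphi$ be a normal regular hyperstate, and let $q$ be the projection onto the closure in $L^2(M)$ of the unital algebra generated by the $z_k^*$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $(\PP_\varphi\PP_\varphi^{\rm o})^n(q) \to 1$ strongly.
\item $\Har(\PP_\varphi) \cap \Har(\PP_\varphi^{\rm o}) = \ZZ(M)$.
\item For every $M$-$M$ bimodule $\KK$, every bounded operator $L^2(M) \to \KK$ fixed by $\PP_\varphi$ and $\PP^{\rm o}_\varphi$ is $M$-bimodular.
\end{enumerate}
\end{thma}

Strong generation gives $q=1$. We prove the theorem without using a trace.

From double ergodicity, Das and Peterson deduced that finite factors have the MV-property, which answered a question of Popa \cite{Po21a, Po21b}. This means that for each $T \in \BB(L^2(M))$ there is a scalar in the weakly closed convex hull of the orbit
\[
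\mathcal O(T) = \{ u(JvJ)\,T\,(Jv^*J)u^* \mid u,v \in \UU(M)\}.
\]
For infinite factors with separable predual the same conclusion follows from \cite{Zh26}, or from Longo's simple injective subfactors \cite{Lo87}.

Popa introduced the MV-property as a consequence of tightness, that is, of the existence of hyperfinite subfactors $L,R \subset M$ with $L \vee JRJ = \BB(L^2(M))$. Tightness in fact gives more. Since $\UU(L) \times \UU(R)$ is extremely amenable \cite{GiP07}, it puts a scalar in the weak closure of $\mathcal O(T)$ itself. Free group factors are not tight, by a theorem of Ge and Popa (\cite{GP98}, see \cite[Theorem 2.9]{Po21b}). Our main result is that the stronger conclusion nevertheless always holds.

\begin{thma}[Theorems~\ref{thm:factor}, \ref{thm:diag} and \ref{thm:tight} below]\label{B}
Let $M$ be an infinite dimensional factor.
\begin{enumerate}[\rm (i)]
\item For every $T \in \BB(L^2(M))$ the weak closure of $\mathcal O(T)$ contains a scalar. If $T = T^*$, it contains every scalar in the weakly closed convex hull of $\mathcal O(T)$.
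\item There is a net $u_i \in \UU(M)$ such that, for every $T$, the operators $u_i(Ju_iJ)T(Ju_i^*J)u_i^*$ converge weakly. The limit is a scalar if $M$ is infinite, and lies in $\C 1 + \C P_{\hat 1}$ if $M$ is of type {\rm II}$_1$.
\item If $M$ is a separable {\rm II}$_1$ factor and $\mathcal S \subset \BB(L^2(M))$ is norm separable, then there are hyperfinite subfactors $L,R \subset M$ and unitaries $u_n \in L$, $v_n \in R$ such that $u_n(Jv_nJ)T(Jv_n^*J)u_n^*$ converges weakly to a scalar for every $T \in \mathcal S$.
\end{enumerate}
\end{thma}

The projection $P_{\hat 1}$ onto the trace vector has to appear in (ii), since it commutes with every $uJuJ$. Part (iii) says that every separable II$_1$ factor behaves like a tight one on any separable set of operators. Separability of $\mathcal S$ cannot be dropped, since the statement for $\mathcal S = \BB(L^2(M))$ implies tightness.

The first assertion of Theorem~\ref{B} is a case of the following result. We call a bimodule \emph{discrete} if it embeds in a direct sum of bimodules of finite index (Definition~\ref{def:index}). The group $\UU(M) \times \UU(N)$ acts on each $M$-$N$ bimodule by $(u,v)\xi = u\xi v^*$.

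\begin{thma}[Theorem~\ref{thm:orbit} below]\label{Cthm}
Let $M$ and $N$ be von Neumann algebras, and let $T\colon \HH \to \KK$ be a bounded operator between $M$-$N$ bimodules, with $\HH$ discrete. Then the weakly closed convex hull of $\{ g^*Tg \mid g \in \UU(M) \times \UU(N)\}$ contains a bimodular operator. If $M$ and $N$ have no finite dimensional direct summand, then so does the weak closure of this set.
\end{thma}

For instance, if $N \subset M$ is an irreducible subfactor of finite index, then the unitaries $v$ in the first assertion of Theorem~\ref{B} may be taken in $N$. Theorem~\ref{Cthm} also contains Marrakchi's theorem \cite{Ma19} that inclusions with expectation have the weak relative Dixmier property, and removes the convex hull from it (Corollary~\ref{cor:dixmier}). Other extensions of that theorem are in \cite{Is25, Zh26}.

The proof of Theorem~\ref{Cthm} has two steps. In Section~\ref{sec:index} we show that inner u.c.p.\ maps shrink, by a fixed factor, each normal functional that vanishes on the bimodular operators. This is in the spirit of the zero-two laws \cite{Fo75}. It rests on a noncommutative form of the familiar fact that $\mu * \nu$ is both an average of left translates of $\nu$ and an average of right translates of $\mu$. In Section~\ref{sec:orbits} we pass from inner u.c.p.\ maps to single unitaries. In a properly infinite algebra such maps can be dilated to unitaries, as is done in \cite{Zh26}, but a II$_1$ factor leaves no room for this. We use instead the exponential of a Gaussian sum. Its first order coefficients recover a fixed fraction of the given map, much as in proofs of the noncommutative Khintchine inequality \cite{HM07}, and concentration of measure \cite{GM83} lets us replace the mean by one sample.

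\section{Bimodules}

\subsection{Partitions and inner maps}

A bimodule is a Hilbert space with commuting normal unital actions. The standard form $L^2(M)$ has right action $\xi y = Jy^*J\xi$. For $M$-$N$ bimodules $\HH,\KK$ we let $\Hom = \Hom(\HH,\KK)$ be the weak$^*$ closed space of bounded bimodular operators, and we let $\Hom_\perp \subset \BB(\HH,\KK)_*$ be the space of normal functionals vanishing on it. Each $\psi \in \BB(\HH,\KK)_*$ has the form
\begin{equation}\label{eq:psi}
\psi(T) = \sum_i \langle T\xi_i,\eta_i\rangle, \qquad \sum_i\|\xi_i\|^2 = \sum_i\|\eta_i\|^2 = \|\psi\|.
\end{equation}
For a positive functional $\omega$ we write $\|a\|_\omega = \omega(a^*a)^{1/2}$.

A \emph{partition} in $M$ is a family $x = (x_k)$ with $\sum_k x_k^*x_k = 1$. Given partitions $x$ and $x'$, we write $x'x$ for the partition $(x'_jx_k)_{j,k}$, and $x \sqcup x'$ for the disjoint union of the two families multiplied by $2^{-1/2}$. If $x$ is a partition in $M$ and $y$ is a partition in $N$, then $V_{x,y}\xi = (x_k\xi y_l^*)_{k,l}$ defines an isometry on each $M$-$N$ bimodule. For $T \in \BB(\HH,\KK)$ put $\PP_{x,y}(T) = V_{x,y}^*(1\otimes T)V_{x,y}$, so that
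\[
\PP_{x,y}(T)\xi = \sum_{k,l} x_k^*\,T(x_k\xi y_l^*)\,y_l .
\]
These maps are normal contractions which fix $\Hom$ pointwise, and $\PP_{x,y}\circ\PP_{x',y'} = \PP_{x'x,y'y}$. Also, $\PP_{x\sqcup x',y\sqcup y'}$ is the average of $\PP_{x,y}$, $\PP_{x,y'}$, $\PP_{x',y}$ and $\PP_{x',y'}$.

\subsection{Balanced pairs}

Let $\Omega$ be a unit vector in the positive cone of $L^2(M)$, with vector state $\phi$ and support $p \in M$. A \emph{balanced pair} at $\Omega$ consists of two families $(c_k)$, $(d_k)$ in $pMp$ such that
\[
\sum_k c_k^*c_k = \sum_k d_k^*d_k = p, \qquad c_k\Omega = \Omega d_k^* \quad \text{for all } k.
\]
A normal regular hyperstate gives the balanced pair $c_k = z_k^*$, $d_k = z_k$ at $\hat 1$. In that case $\PP_{c,1} = \PP^{\rm o}_\varphi$ and $\PP_{1,d} = \PP_\varphi$.

Balanced pairs can be produced by composing an inner map with its adjoint in the sense of \cite{AC82}, as follows. Suppose $\xi_i \in L^2(M)$ and $\sum_i\|\xi_i\|^2 = 1$. Let $\Omega$ and $\Omega'$ be the vectors in the positive cone such that
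\[
\|\Omega y\|^2 = \sum_i\|\xi_iy\|^2, \qquad \|y\Omega'\|^2 = \sum_i\|y\xi_i\|^2 \qquad (y \in M),
\]
and let $p$ and $p'$ be their supports. The map $\Omega y \mapsto (\xi_iy)_i$ extends to a right modular isometry on $pL^2(M)$. Hence $\xi_i = a_i\Omega$ with $a_i \in M$ and $\sum_i a_i^*a_i = p$. Likewise $J\xi_i = b_i\Omega'$ with $\sum_i b_i^*b_i = p'$. Thus $a_i\Omega = \Omega'b_i^*$ and $b_i\Omega' = \Omega a_i^*$. It follows that $a_i \in p'Mp$, $b_i \in pMp'$, and
\begin{equation}\label{eq:bal}
b_la_j\Omega = \Omega(b_ja_l)^*.
\end{equation}
So $(b_la_j)_{l,j}$ and $(b_ja_l)_{l,j}$ form a balanced pair at $\Omega$.

On an $M$-$M$ bimodule $\KK$, a balanced pair defines an operator $C\zeta = \sum_k c_k^*\zeta d_k^*$. The maps $\zeta \mapsto (c_k\zeta)_k$ and $\zeta \mapsto (\zeta d_k^*)_k$ are partial isometries. Hence $C$ is a contraction, and $C\zeta = \zeta$ holds exactly when $\zeta = p\zeta p$ and $c_k\zeta = \zeta d_k^*$ for all $k$.

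\begin{lem}\label{lem:central}
If $\zeta \in \KK$ is orthogonal to $S\Omega$ for every $S \in \Hom(L^2(M),\KK)$, then $\inf\|C\zeta\| = 0$, where the infimum is over all balanced pairs at $\Omega$.
\end{lem}

\begin{proof}
Weighted unions and products of balanced pairs are balanced, so the operators $C$ form a convex semigroup of contractions. The vector $\zeta_0$ of least norm in the closure of $\{C\zeta\}$ is therefore fixed by every $C$. It is orthogonal to each $S\Omega$, because $C^*S\Omega = S\Omega$. We will show that $\zeta_0$ is also a limit of vectors $S\Omega$, so that $\zeta_0=0$.

Let $\sigma$ be the modular group of $\phi$ on $pMp$, so that $x\Omega = \Omega\sigma_{i/2}(x)$ for entire $x$. Fix an entire unitary $u \in pMp$ and $0<t<1$. Apply the construction above to $\xi_0 = \sqrt{1-t}\,\Omega$ and $\xi_1 = \sqrt t\,u\Omega$. The first vector it yields is $\Omega$ itself, with $a_0 = \sqrt{1-t}\,p$ and $a_1 = \sqrt t\,u$. The second vector $\Omega_t$ has support $p$, and $\Omega_t \to \Omega$ as $t \to 0$ by the Powers--St\o rmer inequality. Write $b_0^* = \sqrt{1-t}\,r_t$. Then $\Omega = \Omega_tr_t$ and $\|r_t\| \le (1-t)^{-1/2}$, so $r_t \to p$ ultraweakly. Moreover $b_1^* = \sqrt t\,r_t\sigma_{i/2}(u)$. The relation $b_0a_1\zeta_0 = \zeta_0(b_1a_0)^*$ now reads
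\[
r_t^*u\zeta_0 = \zeta_0r_t\sigma_{i/2}(u).
\]
Letting $t \to 0$ gives $u\zeta_0 = \zeta_0\sigma_{i/2}(u)$. Taking $u = e^{ish}$ with $h$ entire and self-adjoint, and differentiating in $s$, we get $x\zeta_0 = \zeta_0\sigma_{i/2}(x)$ for all entire $x \in pMp$.

Put $\omega(x) = \langle x\zeta_0,\zeta_0\rangle$. For entire $x,y$ we have
\[
\omega(xy) = \langle x\zeta_0,\zeta_0\sigma_{-i/2}(y^*)\rangle = \langle x\zeta_0,\sigma_{-i}(y^*)\zeta_0\rangle = \omega(\sigma_i(y)x).
\]
So $\omega$ is a normal KMS functional for $\sigma$. It therefore has a density with respect to $\phi$ that is affiliated with $\ZZ(pMp)$ \cite[Proposition 5.3.29]{BR97}. Choose projections $e_n \uparrow p$ in $\ZZ(pMp)$ with $\omega(e_n\,\cdot\,) \le n\phi$. Then $x\Omega \mapsto xe_n\zeta_0$ defines a bounded left $pMp$-modular map $pL^2(M)p \to p\KK p$. It commutes with right multiplication by each $\sigma_{i/2}(y)$, and so it is $pMp$-bimodular. By the formula for the commutant of a reduced von Neumann algebra, applied to $M \vee M^{\rm op}$ on $L^2(M)\oplus\KK$ and the projection $pp^{\rm op}$, it is the restriction of some $S_n \in \Hom(L^2(M),\KK)$. Finally $S_n\Omega = e_n\zeta_0 \to \zeta_0$.
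\end{proof}

\section{Biharmonic operators}

In this section $\Omega$ is cyclic and separating, and $(c,d)$ is a fixed balanced pair at $\Omega$. An operator $T \in \BB(L^2(M),\KK)$ is \emph{biharmonic} if $\PP_{c,1}(T) = \PP_{1,d}(T) = T$. For a word $w = k_1\cdots k_n$, possibly empty, put $c_w = c_{k_1}\cdots c_{k_n}$ and $c'_w = d_{k_1}^*\cdots d_{k_n}^*$, so that $c_w\Omega = \Omega c'_w$. Let $q$ be the projection onto the closed span of the vectors $c_w\Omega$.

\begin{lem}\label{lem:words}
If $T$ is biharmonic, then $T(c_v\Omega) = c_vT(\Omega) = T(\Omega)c'_v$ for every word $v$.
\end{lem}

\begin{proof}
Put $f(w) = T(c_w\Omega)$ and $E_n = \sum_{|w|=n}\|f(w)\|^2 \le \|T\|^2$. Harmonicity gives
\[
\sum_{|v|=m}c_v^*f(vw) = f(w) = \sum_{|v|=m}f(wv)(c'_v)^*.
\]
Expanding the squares, we obtain
\[
\sum_{|v|=m,\,|w|=n}\|f(vw)-c_vf(w)\|^2 = E_{m+n}-E_n = \sum_{|v|=m,\,|w|=n}\|f(wv)-f(w)c'_v\|^2.
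\]
In particular $E_n$ increases to a finite limit $E$. Fix $v$, and consider the three families
\[
\big(f(wvw')\big), \qquad \big(c_wc_vf(w')\big), \qquad \big(f(w)c'_vc'_{w'}\big),
\]
indexed by the pairs of words $w,w'$ of length $n$. The last two are within $(E-E_n)^{1/2}$ of the first in $\ell^2$-norm. The contraction $(\theta_{w,w'}) \mapsto \sum c_w^*\theta_{w,w'}(c'_{w'})^*$ sends them to $f(v)$, $c_vT(\Omega)$ and $T(\Omega)c'_v$, respectively. Now let $n \to \infty$.
\end{proof}

\begin{thm}\label{thm:double}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\PP_{c,d}^n(q) \to 1$ strongly.
\item Every biharmonic operator on $L^2(M)$ lies in $\ZZ(M)$.
\item For every $M$-$M$ bimodule $\KK$, every biharmonic operator $L^2(M) \to \KK$ is bimodular.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). The range of $q$ is invariant under left multiplication by $c_k$ and right multiplication by $d_k^*$, so $\PP_{c,1}(q) \ge q$ and $\PP_{1,d}(q) \ge q$. Thus $\PP_{c,1}^m\PP_{1,d}^n(q)$ increases in both $m$ and $n$, and its limit is a biharmonic operator which fixes $\Omega$. If (ii) holds, this limit is central, and so equals $1$ because $\Omega$ is separating. Hence (ii) implies (i).

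Assume (i). Then a biharmonic operator is determined by its value at $\Omega$. Indeed, if $T\Omega = 0$ then $Tq = 0$ by Lemma~\ref{lem:words}, and therefore
\[
T^*T \le \PP_{c,d}^n(T^*T) \le \|T\|^2\,\PP_{c,d}^n(1-q) \to 0.
\]

The map $\Phi(x) = \sum_kc_k^*xc_k$ on $M$ preserves $\phi$. We claim that its fixed point space $F$ is $\ZZ(M)$. For $x \in F$ we have $\sum_k|c_kx-xc_k|^2 = \Phi(x^*x)-x^*x$, and $\phi$ vanishes on the right hand side. Hence $F = \{c_k,c_k^*\}'\cap M$. A limit point of the Ces\`aro means of $\Phi$ is a $\phi$-preserving conditional expectation $E_F$ onto $F$, and it preserves every $\Phi$-invariant normal functional. By Takesaki's theorem \cite{Ta72}, $F$ is invariant under the modular group, and so $N = F'\cap M$ is as well. The projection $e_N$ onto $\overline{N\Omega}$ therefore commutes with $J$. We have $c_k \in N$, and also $d_k \in N$ since $d_k\Omega = Jc_k\Omega$. Thus $1-e_N$ is biharmonic and vanishes at $\Omega$. It follows that $N = M$, which proves the claim. Conjugation by $J$ shows that (i) also holds for the pair $(d,c)$, so the same claim holds for $\Phi'(x) = \sum_kd_k^*xd_k$.

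Now let $T\colon L^2(M) \to \KK$ be biharmonic and put $\zeta = T\Omega$. By Lemma~\ref{lem:words} we have $c_k\zeta = \zeta d_k^*$. So $x \mapsto \langle x\zeta,\zeta\rangle$ is $\Phi$-invariant and $x \mapsto \langle\zeta x,\zeta\rangle$ is $\Phi'$-invariant. Both functionals therefore factor through the $\phi$-preserving expectation onto $\ZZ(M)$, and there are central projections $e_n \uparrow 1$ such that both are dominated by $n\phi$ on $Me_n$. Put $\zeta_n = e_n\zeta e_n$. The formulas
\[
S(x\Omega) = x\zeta_n, \qquad S'(\Omega x) = \zeta_nx
\]
define bounded operators. The first is left modular and commutes with right multiplication by each $d_k^*$. The second is right modular and commutes with left multiplication by each $c_k$. So both are biharmonic, as is $T_n\colon \xi \mapsto e_nT(\xi)e_n$. The three operators agree at $\Omega$, and hence $T_n = S = S'$ is bimodular. Since $T_n \to T$ strongly, (iii) follows.
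\end{proof}

\begin{examp}
Let $M$ be a II$_1$ factor generated by unitaries $a$ and $b$, and take $c = 2^{-1/2}(a,b)$ and $d = 2^{-1/2}(a^*,b^*)$ at $\hat 1$.

If $ab = e^{2\pi i\theta}ba$ with $\theta$ irrational, then $q \ne 1$, so the hyperstate is not strongly generating. Condition (i) still holds, since the random walk on $\mathbb Z^2$ with steps $(1,0)$ and $(0,1)$ almost surely enters the positive quadrant.

If $a$ and $b$ are the free generators of $L\mathbb F_2$, then the entry of $\PP_{c,d}^n(q)$ at $a^{-1}$ is at most $3/4$, because $wba^{-1}bw'$ is reduced for all positive words $w,w'$. So double ergodicity can fail for a hyperstate that is only generating.
\end{examp}

\section{Bimodules of finite index}\label{sec:index}

\begin{defn}\label{def:index}
An $M$-$N$ bimodule $\HH$ has \emph{finite index} if both actions are faithful and there is a normal conditional expectation $E\colon M' \to N^{\rm op}$ such that $E-\lambda\,{\rm id}$ is completely positive for some $\lambda>0$. It is \emph{discrete} if it embeds in a direct sum of bimodules of finite index. It is \emph{Liouville} if
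\[
\inf_{x,y}\|\psi\circ\PP_{x,y}\| = 0
\]
for every $M$-$N$ bimodule $\KK$ and every $\psi \in \Hom(\HH,\KK)_\perp$, the infimum being over all partitions $x$ in $M$ and $y$ in $N$.
\end{defn}

For II$_1$ factors, finite index means finite dimension on both sides. If $M \subset \BB(\HH)$ is any von Neumann algebra, then $\HH$ has finite index as a bimodule over $M$ and $(M')^{\rm op}$.

The maps $\PP_{x,y}$ form a semigroup which preserves $\Hom_\perp$. So $\HH$ is Liouville as soon as there is $\kappa<1$ such that the infimum is always at most $\kappa\|\psi\|$. We will use two further remarks. First, if $M = N$ and $\HH$ is Liouville, then we may take $x=y$ in the infimum. Indeed, $z = x\sqcup y$ satisfies $\|\psi\circ\PP_{z,z}\| \le \frac34\|\psi\|+\frac14\|\psi\circ\PP_{x,y}\|$, and this can be iterated. Second, finite partitions suffice. If we replace the terms of $x$ outside a finite set $I$ by the single term $(\sum_{k\notin I}x_k^*x_k)^{1/2}$, and do the same for $y$, then the resulting isometries converge strongly to $V_{x,y}$, and so the functionals converge in norm.

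\begin{prop}\label{prop:trivial}
For every von Neumann algebra $M$, the bimodule $L^2(M)$ is Liouville.
\end{prop}

\begin{proof}
Take $\psi \in \Hom_\perp$ of norm one, written as in \eqref{eq:psi}. Let $\Omega$, $p$, $p'$, $a_i$, $b_i$ be associated with $(\xi_i)$ as in the construction leading to \eqref{eq:bal}. Put $\zeta = \sum_ia_i^*\eta_i$. For $S \in \Hom$ we have $\langle S\Omega,\zeta\rangle = \psi(S) = 0$. By Lemma~\ref{lem:central} there is a balanced pair $(c,d)$ at $\Omega$ with $\|C\zeta\| \le 1/8$. Put
\[
x_{ikl} = a_ic_kb_l, \qquad y_{klj} = b_ja_ld_k.
\]
These families become partitions $x$ and $y$ after adjoining $1-p'$ and $1-p$, respectively. The adjoined terms play no role below, since $(1-p')\xi_j = \xi_j(1-p) = 0$. By \eqref{eq:bal},
\[
x_{ikl}\,\xi_j = a_ic_k\Omega a_l^*b_j^* = a_i\Omega d_k^*a_l^*b_j^* = \xi_i\,y_{klj}^*.
\]
Let $\Theta$ be this family of vectors, indexed by $(i,k,l,j)$. With the same index set put $A = (x_{ikl}\eta_j)$ and $B = (\eta_iy_{klj}^*)$. All three families have $\ell^2$-norm at most one, and
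\[
\psi(\PP_{x,1}(T)) = \langle(1\otimes T)\Theta,A\rangle, \qquad \psi(\PP_{1,y}(T)) = \langle(1\otimes T)\Theta,B\rangle.
\]
Furthermore
\[
\langle A,B\rangle = \sum_{i,k,l,j}\langle b_l\eta_jb_ja_l,\;c_k^*a_i^*\eta_id_k^*\rangle = \Big\langle\sum_lb_l\Big(\sum_j\eta_jb_j\Big)a_l,\;C\zeta\Big\rangle .
\]
The maps $(\theta_j) \mapsto \sum_j\theta_jb_j$, $\theta \mapsto (b_l\theta)_l$ and $(\theta_l) \mapsto \sum_l\theta_la_l$ are contractions, so $|\langle A,B\rangle| \le 1/8$. Hence
\[
\|\psi\circ\PP_{x,1}+\psi\circ\PP_{1,y}\| \le \|A+B\| \le \tfrac32,
\]
and $\|\psi\circ\PP_{1\sqcup x,1\sqcup y}\| \le \frac14(1+1+\frac32) = \frac78$.
\end{proof}

The freedom to choose the coefficient bimodule $\KK$ is what allows us to pass to finite index.

\begin{thm}\label{thm:liouville}
Every discrete bimodule is Liouville.
\end{thm}

\begin{proof}
First let $N \subset M$ be an inclusion with a normal expectation $E$ such that $E-\lambda\,{\rm id}$ is completely positive, and let $\HH = L^2(M)$, viewed as an $M$-$N$ bimodule. Let $e_N$ be the Jones projection onto $L^2(N)$. By \cite{BDH88} there is a family $(m_l)$ in $M$ such that $\sum_lm_lm_l^*$ is bounded and $a = \sum_lm_lE(m_l^*a)$ ultraweakly for all $a \in M$. In particular $\sum_lm_le_Nm_l^* = 1$. Decreasing $\lambda$ if necessary, we may complete $(\lambda^{1/2}m_l^*)_l$ to a partition $x$ by one more term $x_0$.

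Take $\psi \in \Hom(\HH,\KK)_\perp$ and write $\psi\circ\PP_{x,1} = \psi'+\psi''$, where
\[
\psi'(T) = \lambda\,\psi\Big(\sum_lm_lTe_Nm_l^*\Big).
\]
Then $\psi''(T) = \psi(V_{x,1}^*(1\otimes T)W)$, where $W$ is the column with entries $\lambda^{1/2}(1-e_N)m_l^*$ and $x_0$. Since $W^*W = 1-\lambda$, we have $\|\psi''\| \le (1-\lambda)^{1/2}\|\psi\|$.

We may view $\psi'$ as a normal functional on $\BB(L^2(N),\KK)$. Suppose $S_0\colon L^2(N) \to \KK$ is $N$-bimodular. Then $S = \sum_lm_lS_0e_Nm_l^*$ satisfies $S(a\theta) = aS_0\theta$ for $a \in M$ and $\theta \in L^2(N)$. So $S$ is $M$-$N$ bimodular, and $\psi'(S_0) = \lambda\psi(S) = 0$. By Proposition~\ref{prop:trivial}, there are partitions $x',y'$ in $N$ making $\|\psi'\circ\PP_{x',y'}\|$ arbitrarily small. The infimum in Definition~\ref{def:index} is thus at most $(1-\lambda)^{1/2}\|\psi\|$, and $\HH$ is Liouville.

Next let $\HH$ be any bimodule of finite index. For a set $I$, consider $\tilde\HH = \ell^2I\otimes\HH\otimes\overline{\ell^2I}$ as a bimodule over $\tilde M = \BB(\ell^2I)\ovt M$ and $\tilde N = N\ovt\BB(\ell^2I)$. Any two faithful normal representations of $M$ have equivalent multiples, so for large $I$ we have $\tilde\HH \cong L^2(\tilde M)$ as left modules. The right action then embeds $\tilde N$ in $\tilde M$, with expectation given by $E\otimes{\rm id}$. By the first case $\tilde\HH$ is Liouville. Given $\psi \in \Hom(\HH,\KK)_\perp$, fix $0 \in I$ and let $\tilde\psi \in \Hom(\tilde\HH,\tilde\KK)_\perp$ be the composition of $\psi$ with the compression to the $(0,0)$ entry. If $\tilde x$ and $\tilde y$ are partitions in $\tilde M$ and $\tilde N$, then the entries in the $0$-th columns of their terms form partitions $x$ in $M$ and $y$ in $N$, and
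\[
\psi(\PP_{x,y}(T)) = \tilde\psi(\PP_{\tilde x,\tilde y}(1\otimes T\otimes1)).
\]
Hence $\HH$ is Liouville.

Finally, the Liouville property clearly passes to sub-bimodules. If $\HH = \bigoplus_\alpha\HH_\alpha$, with projections $p_\alpha$, then each $\psi \in \Hom_\perp$ is a norm limit of finite sums of the functionals $\psi(\,\cdot\,p_\alpha) \in \Hom_\perp$. If each $\HH_\alpha$ is Liouville, these can be made small one after another, since later steps do not increase norms.
\end{proof}

\section{Unitary orbits}\label{sec:orbits}

\subsection{Random unitaries}

Put $G = \UU(M)\times\UU(N)$. For $\psi \in \BB(\HH,\KK)_*$ and $g \in G$ write $\psi^g(T) = \psi(g^*Tg)$. If $\|\psi\| \le 1$ and $\psi$ is as in \eqref{eq:psi}, then
\begin{equation}\label{eq:lip}
\|\psi^{(u,v)}-\psi^{(u',v')}\| \le 2\|u-u'\|_\omega+2\|v-v'\|_{\omega'},
\end{equation}
where $\omega(a) = \sum_i\langle a\xi_i,\xi_i\rangle+\langle a\eta_i,\eta_i\rangle$ and $\omega'(b) = \sum_i\langle\xi_ib,\xi_i\rangle+\langle\eta_ib,\eta_i\rangle$.

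Our random elements of $G$ will be norm continuous functions of finite dimensional random vectors, so all expectations exist as Bochner integrals. For such a random element $g$, put
\[
s(\psi,g) = \sup_{\|T\|\le1}\big(\E|\psi^g(T)-\E\psi^g(T)|^2\big)^{1/2}.
\]
If $h$ is independent of $g$, then $\psi^{hg}(T) = \psi^g(h^*Th)$, and conditioning on $h$ gives
\begin{equation}\label{eq:compose}
\E\psi^{hg} = \E(\E\psi^g)^h, \qquad s(\psi,hg) \le s(\psi,g)+s(\E\psi^g,h).
\end{equation}

Fix $t = 1/56$. Below, $\gamma = (\gamma_k)$ is a vector of independent complex Gaussian variables with $\E\gamma_k = \E\gamma_k^2 = 0$ and $\E|\gamma_k|^2 = 1$.

\begin{lem}\label{lem:gauss}
Let $x$ be a finite partition in $M$. There is a finite partition $w$ in $M$ such that, for $y = wx$, the unitary
\[
u(\gamma) = \exp\Big(it\sum_k(\gamma_ky_k+\bar\gamma_ky_k^*)\Big)
\]
has coefficients $\hat u_k = \E[\bar\gamma_ku(\gamma)]$ satisfying $\big\|\sum_k|\hat u_k-ity_k|^2\big\|^{1/2} \le 3t^2$.

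If $M$ has no finite dimensional direct summand, and $\omega \in M_*^+$ and $\delta>0$ are given, then we may also arrange that $\|u(\alpha)-u(\beta)\|_\omega \le \delta(1+|\alpha-\beta|)$ for all complex vectors $\alpha,\beta$.
\end{lem}

\begin{proof}
Let $e$ be the largest finite central projection of $M$, and put $h = \sum_jx_jx_j^*$. The center-valued trace of $he$ is $e$. By Dixmier's averaging theorem, after multiplying $x$ on the left by a partition consisting of multiples of unitaries, we may assume that $\|he\| \le 2$. Choose $w_1,w_2,\ldots \in M$ such that the $w_le$ are unitaries of $Me$ and the $w_l(1-e)$ are isometries of $M(1-e)$ with orthogonal ranges. For an integer $L \ge \|h\|$, let $y$ consist of the elements $L^{-1/2}w_lx_j$ with $l \le L$. Then $\sum_ky_ky_k^* \le 2$.

Write $H = \sum_k(\gamma_ky_k+\bar\gamma_ky_k^*)$ as $\sum_jr_jh_j$, with independent real standard Gaussians $r_j$ and self-adjoint $h_j$. Then $\sum_jh_j^2 = \E H^2 \le 3$, and
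\[
\E H^4 = \sum_{i,j}h_i^2h_j^2+\sum_{i,j}h_ih_j^2h_i+\sum_{i,j}h_ih_jh_ih_j.
\]
Each of these sums has norm at most $9$, the last by the Cauchy--Schwarz inequality. So $D = u(\gamma)-1-itH$ satisfies $\E D^*D \le \frac14t^4\,\E H^4 \le 9t^4$. Since $\hat u_k-ity_k = \E[\bar\gamma_kD]$, the first assertion follows from Bessel's inequality.

Now suppose $M$ has no finite dimensional summand, so that $Me$ is diffuse. Let $\tau$ be the trace on $Me$ obtained by composing $\omega$ with the center-valued trace. We may take the $w_le$ to be $\tau$-orthogonal, using powers of a Haar unitary. For each $j$ and scalars $\alpha_{lj}$ we then have
\[
\Big\|\sum_l\alpha_{lj}w_le\Big\|_\tau^2 = \tau(e)\sum_l|\alpha_{lj}|^2, \qquad \Big\|\sum_l\alpha_{lj}w_l(1-e)\Big\|^2 \le \sum_l|\alpha_{lj}|^2.
\]
The map $A \mapsto e^{iA}$ on self-adjoint elements is $1$-Lipschitz in both of these norms. Hence $a = u(\alpha)-u(\beta)$ satisfies
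\[
\|ae\|_\tau+\|a(1-e)\| \le KL^{-1/2}|\alpha-\beta|,
\]
with $K$ independent of $L$. The support of $\omega|_{Me}$ lies under that of $\tau$, so there is $K'$ such that $\|a\|_\omega \le \delta+K'(\|ae\|_\tau+\|a(1-e)\|)$ whenever $\|a\| \le 2$. It remains to take $L$ large.
\end{proof}

\begin{prop}\label{prop:random}
Let $\HH$ and $\KK$ be $M$-$N$ bimodules with $\HH$ Liouville, let $F \subset \BB(\HH,\KK)_*$ be finite, and let $\eps>0$. There are independent random unitaries $u \in M$ and $v \in N$ such that $g = (u,v)$ satisfies
\[
\|\E\psi^g\| < \eps \quad\text{for all }\psi \in F\cap\Hom_\perp.
\]
If $M$ and $N$ have no finite dimensional direct summand, we may also arrange that $s(\psi,g)<\eps$ for all $\psi \in F$. If $M = N$, we may in addition take $u$ and $v$ identically distributed.
\end{prop}

\begin{proof}
Replacing $\KK$ by $\KK^{\oplus F}$ and taking direct sums of functionals, it is enough to make $\|\E\psi^g\|$ small for one $\psi \in \Hom_\perp$, and $s(\chi,g)$ small for one arbitrary $\chi$. We may assume $\|\psi\|,\|\chi\| \le 1$. We will find $g$ with
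\begin{equation}\label{eq:step}
\|\E\psi^g\| \le (1-t^4/4)\|\psi\|
\end{equation}
and, under the extra hypothesis, with $s(\chi,g)$ as small as we please. Since $\E\psi^g \in \Hom_\perp$, the proposition then follows by iteration, using \eqref{eq:compose}.

Choose finite partitions $x$ in $M$ and $x'$ in $N$ with $\|\psi\circ\PP_{x,x'}\| \le \frac14\|\psi\|$. Lemma~\ref{lem:gauss} gives partitions $y = wx$ and $y' = w'x'$, and unitaries $u(\gamma)$ and $v(\gamma')$, where we take $\gamma$ and $\gamma'$ independent. We still have $\|\psi\circ\PP_{y,y'}\| \le \frac14\|\psi\|$. Put $g = (u(\gamma),v(\gamma'))$.

On either bimodule, let $V$ be the isometry which sends $\xi$ to the random vector $g\xi$, so that $\E[g^*Tg] = V^*(1\otimes T)V$. Let $Q$ be the projection onto the span of the orthonormal functions $\gamma_k\overline{\gamma'_l}$. In this basis $(Q\otimes1)V\xi = (\hat u_k\xi\hat v_l^*)_{k,l}$, and hence
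\[
\|(Q\otimes1)V-t^2V_{y,y'}\| \le (t+3t^2)^2-t^2 \le t^2/8.
\]
In particular $\|((1-Q)\otimes1)V\|^2 \le 1-\frac{49}{64}t^4$. For $\|T\| \le 1$ it follows that
\[
\|V^*(Q\otimes T)V-t^4\PP_{y,y'}(T)\| \le \tfrac{17}{64}t^4, \qquad \|V^*((1-Q)\otimes T)V\| \le 1-\tfrac{49}{64}t^4.
\]
Therefore $\|\E\psi^g\| \le (\frac14t^4+\frac{17}{64}t^4+1-\frac{49}{64}t^4)\|\psi\|$, which is \eqref{eq:step}.

If there are no finite dimensional summands, we apply the second part of Lemma~\ref{lem:gauss} to the functionals $\omega,\omega'$ associated with $\chi$ in \eqref{eq:lip}. For $\|T\| \le 1$, the function $f(\gamma,\gamma') = \chi^g(T)$ then satisfies $|f(\alpha)-f(\beta)| \le 4\delta(1+|\alpha-\beta|)$. Its real part is within $4\delta$ of the $4\delta$-Lipschitz function $\alpha \mapsto \inf_\beta(\operatorname{Re}f(\beta)+4\delta|\alpha-\beta|)$, and likewise for its imaginary part. By the Gaussian Poincar\'e inequality \cite{Le01}, a real $K$-Lipschitz function of $(\gamma,\gamma')$ has variance at most $K^2$. Hence $s(\chi,g) \le 16\delta$.

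When $M = N$ we take $x = x'$, apply the lemma once to $\omega+\omega'$, and use the same function for $u$ and $v$.
\end{proof}

\subsection{Removing the convex hull}

\begin{thm}\label{thm:orbit}
Let $\HH$ and $\KK$ be $M$-$N$ bimodules with $\HH$ discrete. For every $T \in \BB(\HH,\KK)$, the weakly closed convex hull of $\{g^*Tg \mid g \in G\}$ meets $\Hom(\HH,\KK)$. If $M$ and $N$ have no finite dimensional direct summand, then there is a net $g_i \in G$ such that, for every $T$, the operators $g_i^*Tg_i$ converge weakly to an element of $\Hom(\HH,\KK)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:liouville} we may apply Proposition~\ref{prop:random} to each finite $F \subset \Hom_\perp$ and each $\eps>0$. As $F$ increases and $\eps \to 0$, every weak limit point of the operators $\E[g^*Tg]$ is annihilated by $\Hom_\perp$, and so lies in $\Hom$. This proves the first assertion.

Under the extra hypothesis, $\E|\psi(g^*Tg)|^2 \le 2\eps^2$ for $\psi \in F$ and $\|T\| \le 1$. So for each finite set $X$ of contractions, some value of $g$ satisfies
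\[
\sum_{\psi\in F,\;T\in X}|\psi(g^*Tg)|^2 \le 2\eps^2|F||X|.
\]
As $\eps$ is arbitrary, we get a net $g_i$ with $\psi(g_i^*Tg_i) \to 0$ for all $\psi \in \Hom_\perp$ and all $T$. By Tychonoff's theorem we may pass to a subnet along which $g_i^*Tg_i$ converges weakly for every $T$.
\end{proof}

\begin{thm}\label{thm:factor}
Let $M$ be an infinite dimensional factor and $T \in \BB(L^2(M))$. The weak closure of $\mathcal O(T)$ contains a scalar. If $T = T^*$, it contains every scalar in the weakly closed convex hull of $\mathcal O(T)$.
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{thm:orbit} for $\HH = \KK = L^2(M)$. For the second, we may assume that the given scalar is $0$ and that $\|T\| \le 1$. Fix a normal state $\chi$ on $\BB(L^2(M))$, a finite set $F \subset \Hom_\perp$, and $\eps>0$. Let $h$ be the random element given by Proposition~\ref{prop:random} for $F\cup\{\chi\}$, and put $\chi' = \E\chi^h$. As $G$ is connected, the numbers $\chi'(g^*Tg)$ form a real interval. Its closure contains $0$ by hypothesis. Choose $g$ with $|\chi'(g^*Tg)|<\eps$. Then
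\[
\E|\psi(h^*g^*Tgh)|^2 \le 2\eps^2 \qquad\text{for all }\psi \in F\cup\{\chi\}.
\]
Since $\chi$ and $\Hom_\perp$ span the predual, $0$ lies in the weak closure of $\mathcal O(T)$.
\end{proof}

\begin{cor}\label{cor:dixmier}
Let $M \subset \mathcal M$ be an inclusion with a faithful normal conditional expectation, and suppose $M$ has no finite dimensional direct summand. For every $a \in \mathcal M$, the weak closure of $\{u^*au \mid u \in \UU(M)\}$ meets $M'\cap\mathcal M$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:orbit} to the right modular operator $a|_{L^2(M)}\colon L^2(M) \to L^2(\mathcal M)$. If $b$ is a weak limit point of the resulting net $u_i^*au_i$, then $b|_{L^2(M)}$ is bimodular. So $bx-xb$ vanishes on $L^2(M)$ for each $x \in M$, and it is zero by faithfulness.
\end{proof}

\begin{examp}
The hypotheses above cannot simply be omitted.
\begin{enumerate}[(1)]
\item If $M$ is a matrix algebra, then $\mathcal O(T)$ is compact, and it contains a scalar only when $T$ is one.
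\item In \cite[Theorem 3.3]{DP22} the unitaries may be restricted to any subgroup that generates $M$. This is no longer so without the convex hull. On $\ell^2\mathbb F_2$, the operator $T\delta_w = (-1)^{|w|}\delta_w$ has orbit $\{\pm T\}$ under $\mathbb F_2\times\mathbb F_2$, and it is fixed by the diagonal subgroup.
\item Finite dimension on one side is not enough, even for the convex hull and for an irreducible bimodule. Let $M = N\rtimes\Gamma$ for an outer action of a nonamenable group on a II$_1$ factor, and consider $L^2(M)$ as an $M$-$N$ bimodule. By \cite[Theorem 3.2]{Po21a}, some $T \in \langle M,e_N\rangle$ cannot be averaged to a scalar by $\UU(M)$, and this $T$ commutes with the right action of $N$.
\end{enumerate}
We do not have a description of all bimodules for which Theorem~\ref{thm:orbit} holds.
\end{examp}

\section{Inner automorphisms and hyperfinite subfactors}

In this section we show that much smaller groups than $\UU(M)\times\UU(M)$ suffice. All matrix subfactors are unital.

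\begin{lem}\label{lem:haar}
Let $Q \subset M$ be a {\rm II}$_1$ subfactor, $\psi \in \BB(L^2(M))_*$ and $\eps>0$. If $A,B \subset Q$ are matrix subfactors of sufficiently large dimension, and $W \in \UU(A)$, $W' \in \UU(B)$ are independent and Haar distributed, then $s(\psi,(W,W))<\eps$ and $s(\psi,(W,W'))<\eps$.
\end{lem}

\begin{proof}
By \eqref{eq:lip}, the functions $g \mapsto \psi^g(T)$ with $\|T\| \le 1$ are bounded and uniformly equicontinuous on $\UU(Q)\times\UU(Q)$ for the norm $\|\cdot\|_2$ of $Q$. The groups $\UU(n)$ with the normalized Hilbert--Schmidt metrics form a L\'evy family \cite{GM83}, and hence so do products of two of them. So the variances of these functions tend to zero uniformly.
\end{proof}

Write $\pi(u) = uJuJ$. Put $e = P_{\hat 1}$ if $M$ is a II$_1$ factor, and $e = 0$ if $M$ is an infinite factor.

\begin{thm}\label{thm:diag}
Let $M$ be an infinite dimensional factor. There is a net $u_i \in \UU(M)$ such that, for every $T \in \BB(L^2(M))$, the operators $\pi(u_i)^*T\pi(u_i)$ converge weakly to an element of $\C1+\C e$.
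\end{thm}

\begin{proof}
Let $F$ be a finite set of normal functionals of norm at most one which vanish at $1$ and at $e$, and let $\eps>0$. As in the proof of Theorem~\ref{thm:orbit}, it suffices to find a random unitary $u$ such that
\begin{equation}\label{eq:diag}
\big(\E|\psi(\pi(u)^*T\pi(u))|^2\big)^{1/2} \le 8\eps \qquad(\psi \in F,\ \|T\| \le 1).
\end{equation}

Write each $\psi \in F$ as in \eqref{eq:psi}. There is a hyperfinite II$_1$ subfactor $R \subset M$ such that the projection onto the $R$-central vectors agrees with $e$ on all the $\xi_i$ and $\eta_i$. Indeed, if $M$ is finite, these vectors lie in $L^2(M_0)$ for a separable II$_1$ subfactor $M_0$, and by \cite{Po81} we may take $R \subset M_0$ with $R'\cap M_0 = \C$. If $M$ is infinite, take any $R \subset \BB(\ell^2) \subset M$. There are then no nonzero $R$-central vectors, as no nonzero Hilbert--Schmidt operator on $\ell^2$ commutes with $R$.

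For a matrix subfactor $B \cong \mathbb M_n(\C)$ of $R$, let $e_B$ be the projection onto the $B$-central vectors and let $W \in \UU(B)$ be Haar distributed. Along an increasing sequence of such subfactors generating $R$, the functionals $\psi(e_B\,\cdot\,e_B)$ converge in norm to $\psi(e\,\cdot\,e) = 0$. By Lemma~\ref{lem:haar} we may therefore fix $B$ so that $n \ge \max(2,1/\eps)$ and
\[
\|\psi(e_B\,\cdot\,e_B)\| \le \eps, \qquad s(\psi,(W,W)) \le \eps \qquad(\psi \in F).
\]

Put $P = B'\cap M$, so that $L^2(M) = L^2(B)\otimes L^2(P)$. Let $e_{ij}$ be matrix units of $B$. Let $T_{ij} \in \BB(L^2(P))$ be the compression of $T$ to $e_{ij}\otimes L^2(P)$, and let $\Theta(T) = n^{-2}\sum_{i,j}T_{ij}$ be the normalized partial trace. The conjugation representation of $\UU(B)$ on $L^2(B)\ominus\C$ is irreducible and nontrivial. So for $\|T\| \le 1$, Schur's lemma gives
\[
\E[\pi(W)^*T\pi(W)] = 1\otimes T_0+e_B(T-1\otimes T_0)e_B
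\]
for a contraction $T_0$. Applying $\Theta$ shows that $\|\Theta(T)-T_0\| \le 2/n^2$. Put $\chi_\psi = \psi(1\otimes\,\cdot\,)$. We conclude that
\begin{equation}\label{eq:schur}
\big(\E|\psi(\pi(W)^*T\pi(W))-\chi_\psi(\Theta(T))|^2\big)^{1/2} \le \eps+2\eps+2/n^2 \le 5\eps.
\end{equation}

We have $\chi_\psi(1) = 0$, and $P$ is an infinite dimensional factor. By Propositions~\ref{prop:trivial} and \ref{prop:random}, there are independent identically distributed unitaries $v_1,\ldots,v_n \in P$, independent of $W$, such that $\chi_\psi^{(v_i,v_j)}(S)$ has $L^2$-norm at most $2\eps$ whenever $i \ne j$, $\psi \in F$ and $\|S\| \le 1$. Put $D = \sum_ie_{ii}\otimes v_i$. Since $\pi(D)(e_{ij}\otimes\xi) = e_{ij}\otimes v_i\xi v_j^*$, we have
\[
\chi_\psi\big(\Theta(\pi(D)^*T\pi(D))\big) = \frac1{n^2}\sum_{i,j}\chi_\psi^{(v_i,v_j)}(T_{ij}),
\]
and this has $L^2$-norm at most $2\eps+1/n \le 3\eps$. Applying \eqref{eq:schur} to $\pi(D)^*T\pi(D)$, conditionally on $D$, gives \eqref{eq:diag} for $u = DW$.
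\end{proof}

\begin{thm}\label{thm:tight}
Let $M$ be a separable {\rm II}$_1$ factor and let $\mathcal S \subset \BB(L^2(M))$ be norm separable. There are hyperfinite {\rm II}$_1$ subfactors $L,R \subset M$ and a sequence $g_n \in \UU(L)\times\UU(R)$ such that $g_n^*Tg_n$ converges weakly to a scalar for every $T \in \mathcal S$.
\end{thm}

\begin{proof}
Let $T_1,T_2,\ldots$ be contractions whose closed span contains $\mathcal S$, and let $\psi_1,\psi_2,\ldots$ be dense among the normal functionals vanishing at $1$. We construct increasing sequences of matrix subfactors $L_n$ and $R_n$, of dimensions tending to infinity, and elements $g_n \in \UU(L_n)\times\UU(R_n)$, such that
\[
|\psi_i(g_n^*T_jg_n)| \le 2/n \qquad(i,j \le n).
\]
Then $L = (\bigcup_nL_n)''$, $R = (\bigcup_nR_n)''$ and a diagonal subsequence of $(g_n)$ have the required properties.

Start with $L_0 = R_0 = \C$. At step $n$ put $\eps = n^{-2}$. By Lemma~\ref{lem:haar} there are matrix subfactors $A \supset L_{n-1}$ and $B \supset R_{n-1}$, of dimension at least $n$, such that a Haar distributed $h \in \UU(A)\times\UU(B)$ satisfies $s(\psi_i,h)<\eps$ for $i \le n$. Put $P = A'\cap M$ and $Q = B'\cap M$. The algebra $A\vee JBJ$ is a matrix factor, so we may write $L^2(M) = \C^d\otimes\HH_0$ with $A\vee JBJ = \BB(\C^d)\otimes1$. On $\HH_0$ the factors $P$ and $Q^{\rm op}$ are each other's commutants. Thus $\HH_0$ is an irreducible $P$-$Q$ bimodule of finite index.

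We have $\E\psi_i^h = \chi_i\circ\Theta$, where $\Theta$ is the normalized partial trace over $\C^d$, and $\chi_i = \psi_i(1\otimes\,\cdot\,)$ vanishes at $1$. By Theorem~\ref{thm:orbit} there is a single element $g = (u,v) \in \UU(P)\times\UU(Q)$ with
\[
|\chi_i(g^*\Theta(T_j)g)|<\eps \qquad(i,j \le n).
\]
This condition is open for $\|\cdot\|_2$. We may thus assume that $u$ and $v$ have finite spectrum and spectral projections of rational trace. They then lie in matrix subfactors $A_1 \subset P$ and $B_1 \subset Q$. Put $L_n = A\vee A_1$ and $R_n = B\vee B_1$. Since $\Theta(g^*T_jg) = g^*\Theta(T_j)g$, we have
\[
\E\sum_{i,j\le n}|\psi_i(h^*g^*T_jgh)|^2 \le 2n^2\eps^2 = 2/n^2.
\]
We take $g_n = gh$ for a suitable value of $h$.
\end{proof}

We close by returning to harmonic operators. The construction of Liouville measures on amenable groups by Kaimanovich and Vershik \cite{KV83} turns our estimates into double ergodicity for discrete bimodules, and into a Liouville theorem for inner automorphisms.

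\begin{cor}
\begin{enumerate}[\rm (i)]
\item Let $\HH$ and $\KK$ be separable $M$-$N$ bimodules with $\HH$ discrete. There are probability measures $\mu$ on $\UU(M)$ and $\nu$ on $\UU(N)$ such that every $T \in \BB(\HH,\KK)$ fixed by the left $\mu$-average and by the right $\nu$-average is bimodular.
\item Let $M$ be an infinite dimensional factor with separable predual. There is a probability measure $\mu$ on $\UU(M)$ such that $\int\pi(u)^*T\pi(u)\,d\mu(u) = T$ only if $T \in \C1+\C e$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(\psi_i)$ be dense in $\Hom_\perp$. Choose $t_k>0$ with sum one, such that the tails $r_k = \sum_{j\ge k}t_j$ satisfy $r_{k+1}/r_k \to 0$. We choose measures $\mu_k$ and $\nu_k$ inductively, and write $\Phi_k$ and $\Psi_k$ for the corresponding left and right averages on $\BB(\HH,\KK)$. The maps
\[
G_k = r_k\Big({\rm id}-\sum_{j<k}t_j\Phi_j\Big)^{-1}, \qquad G'_k = r_k\Big({\rm id}-\sum_{j<k}t_j\Psi_j\Big)^{-1}
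\]
are normal contractions which fix $\Hom$ and depend only on earlier choices. By Proposition~\ref{prop:random} we may choose $\mu_k,\nu_k$ so that $\|\psi_i\circ G_kG'_k\Phi_k\Psi_k\|<1/k$ for $i \le k$. Put $\mu = \sum_kt_k\mu_k$ and $\nu = \sum_kt_k\nu_k$.

If $T$ is fixed by the left $\mu$-average, then $T = G_k(r_k^{-1}\sum_{j\ge k}t_j\Phi_j(T))$. Hence $\|T-G_k\Phi_k(T)\| \le 2\|T\|r_{k+1}/r_k$, which tends to zero. The same argument applies on the right, and left and right averages commute. So if $T$ is fixed by both averages, then $\psi_i(T) = 0$ for all $i$. This proves (i). For (ii), use the same construction with only one family of averages, and with \eqref{eq:diag} in place of Proposition~\ref{prop:random}.
\end{proof}

\end{document}
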